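\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}
\numberwithin{equation}{section}

\def\De{\Delta}
\def\Ga{\Gamma}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\kk{\mathbf{k}}
\def\lk{\operatorname{lk}}
\newcommand{\lay}[1]{^{\langle #1\rangle}}
\newcommand{\Sq}{\textup{S(H)CM}$_q$}

\begin{document}

\title[Sequentially Cohen-Macaulay posets]{On Sequentially Cohen-Macaulay
Posets and Their Unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner, Wachs and Welker characterized the sequentially (homotopy)
Cohen-Macaulay posets among the semipure ones. We remove the semipurity
hypothesis. First, every finite poset $P$ is unfolded to a semipure poset, which
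is $P$ itself in the semipure case, and $P$ is shown to be sequentially (homotopy)
Cohen-Macaulay exactly when each rank level of the unfolding generates a (homotopy)
Cohen-Macaulay ideal. Second, $P$ is sequentially Cohen-Macaulay exactly when
all its truncations are sequentially acyclic, and truncations are the only
nontrivial rank selections that preserve the property. Third, an integrally
sequentially acyclic complex has the homotopy type of a wedge of spheres exactly when its
fundamental groups are free. An appendix disproves the homotopy version of Walker's
rank-selection criterion.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

{\em Sequential Cohen-Macaulayness} is Stanley's extension \cite[Sec.~III.2]{st}
of Cohen-Macaulayness to complexes that need not be pure. Duval \cite{D} reduced
the new notion to the old one: a complex is sequentially Cohen-Macaulay if and only
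if its pure skeleta are Cohen-Macaulay. This reduction leads out of the class of
posets, since a skeleton of an order complex is seldom an order complex.
Bj\"orner, Wachs and Welker \cite[Theorem~5.1]{bww} found a substitute for
{\em semipure} posets, those in which every principal lower ideal is pure. Such a
poset $P$ is sequentially (homotopy) Cohen-Macaulay if and only if, for each $j$,
the lower ideal $P^{[j]}$ generated by the elements of rank $j$ is (homotopy)
Cohen-Macaulay. They also proved a rank-selection theorem for semipure posets,
and showed that the obvious nonpure form of the rank-selection criterion of
Baclawski and Garsia \cite{BG} and Walker is false.

In this paper we prove versions of all three statements for arbitrary finite
posets. The first two are obtained for the sequential Serre conditions as well.
We also sharpen the description of homotopy type in \cite[Theorem~2.2]{bww}.

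The closest later work known to us is that of Reiner and Stamate \cite{rs}, who
express sequential Cohen-Macaulayness of the intervals of an arbitrary poset, over
a field, as a Koszul property of the incidence algebra. Rank selection for Serre's
conditions in the pure case is due to Holmes and Lyle \cite{hl}. The order relation in
Definition~\ref{unf} is a relative of the Rees product of a pure poset with a chain,
introduced by Bj\"orner and Welker \cite{bwe}. Our general reference for
topological combinatorics is \cite{bj}.

\smallskip

All complexes and posets are finite, $\N=\{0,1,2,\dots\}$, and $\kk$ is a field or
$\Z$. Every complex contains the empty face and counts as $(-2)$-connected and
$(-2)$-acyclic; it is $(-1)$-connected and $(-1)$-acyclic if it has a vertex. For
$-1\le m\le\dim\De$ we write $\De\lay m$ for the complex of those faces of $\De$
that lie in a face of dimension at least $m$. The following terminology is that of
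\cite{w1,bww}.

\begin{ddef}\label{scm}
A complex $\De$ is {\em sequentially acyclic} (over $\kk$) if every $\De\lay m$ is
$(m-1)$-acyclic, and {\em sequentially connected} if every $\De\lay m$ is
$(m-1)$-connected. It is {\em sequentially Cohen-Macaulay} (SCM), respectively
{\em sequentially homotopy Cohen-Macaulay} (SHCM), if the links of all its faces,
the empty one included, are sequentially acyclic, respectively sequentially
connected. For pure complexes we write CM and HCM.
\end{ddef}

These terms are applied to a poset $P$ through its order complex $\De(P)$. We put
$\ell(P)=\dim\De(P)$, and let $\hat P$ be $P$ with new extreme elements $\hat0$ and
$\hat1$. For $x\le y$ in $\hat P$, let $\ell(x,y)$ be the length of a longest chain
from $x$ to $y$. The {\em rank} and {\em corank} of $x$ are
$$r(x)=\ell(\hat0,x)-1,\qquad r^*(x)=\ell(x,\hat1)-1,$$
so the minimal elements of $P$ have rank $0$. For $S\subseteq\N$ put
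$P_S=\{x\in P\mid r(x)\in S\}$.

\begin{ddef}\label{unf}
Let $\tilde P$ be the set of pairs $(x,i)$ such that $x=x_i$ in some maximal chain
$x_0<x_1<\cdots$ of $P$, ordered by
\begin{equation}\label{order}
(x,i)<(y,k)\iff x<y\ \text{ and }\ 0<k-i\le\ell(x,y).
\end{equation}
\end{ddef}

The poset $\tilde P$ is always semipure, and $\tilde P\cong P$ if $P$ is semipure.
Our main result, Theorem~\ref{main}, contains the following statement.

\begin{quote}\em
An arbitrary finite poset $P$ is SCM (resp.\ SHCM) if and only if
$\tilde P^{[j]}$ is CM (resp.\ HCM) for all $j$.
\end{quote}

Here is the plan of the paper. In Section~\ref{type} we determine which
sequentially acyclic complexes over $\Z$ are wedges of spheres up to homotopy.
Section~\ref{glue} collects the tools needed afterwards, and Section~\ref{duval}
contains the proof of the main result. That proof passes from $\De(P)\lay j$ to
$\De(\tilde P^{[j]})$ by splitting one vertex at a time.

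Section~\ref{rank} is about rank selection. We show that $P$ is SCM if and only
if its truncations are sequentially acyclic, and we determine all selections by
rank and corank that preserve S(H)CMness.

The truncation criterion has no homotopy version, even for pure posets. This is
shown in the appendix, by a counterexample to the homotopy parts of
\cite[Theorem~5.2 and Corollary~5.3]{bww}.

\section{Homotopy type}\label{type}

By \cite[Theorem~2.2]{bww}, a sequentially connected complex is homotopy equivalent
to a wedge of spheres. The hypothesis restricts the fundamental group of every
$\De\lay m$. By inserting Quillen's plus construction into the proof given there,
we see that only the fundamental group of $\De$ matters.

\begin{thm}\label{wedge}
Let $\De\ne\{\emptyset\}$ be sequentially acyclic over $\Z$. Then $\De$ is homotopy
equivalent to a wedge of spheres if and only if each of its components has free
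fundamental group. In that case the dimension of each sphere is the dimension of a
facet.
\end{thm}

\begin{proof}
By \cite[Proposition~1.9]{w1}, the group $\tilde H_i(\De;\Z)$ is free, and is zero
unless $\De$ has a facet of dimension $i$. This gives the last assertion.

Apart from isolated vertices $\De$ is connected, so the case $\dim\De\le1$ is clear.
Otherwise $X=\De\lay2$ is connected and $\De$ arises from it by adding vertices and
edges. Hence $\De$ is homotopy equivalent to a wedge of $X$ with circles and
$0$-spheres. The group $\pi_1(X)$ is perfect, and a perfect subgroup of a free group
is trivial. So the condition in the theorem, which is obviously necessary, implies
that $X$ is simply connected. We show that $X$ is then a wedge of spheres up to
homotopy.

Let $2\le i\le\dim\De$ and $Y=\De\lay i$. Since $Y$ contains all faces of dimension at
least $i$, we have $H_i(Y)=H_i(X)=H_i(\De)$. Since $Y$ is connected and $H_1(Y)=0$,
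it is a subcomplex of a simply connected CW complex $Y^+$ with $H_*(Y^+,Y)=0$
\cite[Proposition~4.40]{ha}. As $X$ is simply connected and $H^*(Y^+,Y;A)=0$ for
every abelian group $A$, the inclusion $Y\to X$ extends to $Y^+$ by obstruction
theory \cite[Sec.~4.3]{ha}. By the Hurewicz theorem $Y^+$ is $(i-1)$-connected, and
every class in $H_i(Y^+)$ is represented by a map from $S^i$. The same therefore
holds for $H_i(X)$. Representing a basis of each $H_i(X)$ in this way, we get a
homology isomorphism from a simply connected wedge of spheres to $X$. It is a homotopy
equivalence by Whitehead's theorem.
\end{proof}

For instance, add to a triangulation of the Poincar\'e homology sphere all triples
of its vertices. The result satisfies the conditions of Theorem~\ref{wedge} but is
not sequentially connected.

\section{Gluing and join}\label{glue}

To treat several properties at once, fix $q\in\N\cup\{\infty\}$ and choose either the
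homology or the homotopy version of what follows. Call a complex {\em $n$-trivial}
if it is $\min(n,q)$-acyclic over $\kk$, respectively $\min(n,q)$-connected. Call
$\De$ {\em sequentially trivial} if every $\De\lay m$ is $(m-1)$-trivial, and \Sq{}
if the links of all its faces are sequentially trivial. A pure $d$-dimensional complex
is sequentially trivial if and only if it is $(d-1)$-trivial.

For $q=\infty$ this is Definition~\ref{scm}. For finite $q$, the homology version over
a field is the sequential Serre condition $(S_{q+2})$ of \cite{htyz}; see
\cite[Proposition~5]{go}.

\begin{lem}\label{std}
Let $A$ and $B$ be complexes.
\begin{enumerate}
\item[(a)] If $A$ is $m$-trivial and $B$ is $n$-trivial, where $m,n\ge-2$, then the
join $A*B$ is $(m+n+2)$-trivial.
\item[(b)] If $A$ and $B$ are $n$-trivial and $A\cap B$ is $(n-1)$-trivial, then
$A\cup B$ is $n$-trivial.
\item[(c)] If $B$ is a cone and $A\cap B$ is $n$-trivial, then $A$ is $n$-trivial if
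and only if $A\cup B$ is.
\end{enumerate}
\end{lem}

\begin{proof}
For $q=\infty$ these are standard consequences of the K\"unneth, Mayer-Vietoris,
van Kampen and Hurewicz theorems; see \cite[Secs.~9--10]{bj}. The general case
follows, since $\min(m,q)+\min(n,q)+2\ge\min(m+n+2,q)$ and
$\min(n-1,q)\ge\min(n,q)-1$.
\end{proof}

By (c), deleting a vertex with $n$-trivial link does not affect $n$-triviality. We
need a similar fact about identifying vertices.

\begin{lem}\label{ident}
Let $n\ge-1$, and let $u,v$ be distinct nonadjacent vertices of a complex $X$ such that
$L=\lk_Xu\cap\lk_Xv$ is $(n-1)$-trivial. Let $X'$ be the complex obtained by
replacing $v$ with $u$ in all faces. Then $X$ is $n$-trivial if and only if $X'$ is.
\end{lem}

\begin{proof}
Let $E$ be the simplex on $\{u,v\}$ and put $Y=X\cup(E*L)$. The cone $E*L$ meets $X$
in $\partial E*L$, which is $n$-trivial. So $X$ is $n$-trivial if and only if $Y$ is.

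By Quillen's fiber lemma \cite[Proposition~1.6]{q}, the simplicial map $Y\to X'$
sending $v$ to $u$ is a homotopy equivalence provided that every nonempty closed
simplex has contractible preimage. A simplex not containing $u$ is its own preimage.
The preimage of $\sigma\cup\{u\}$, where $u\notin\sigma$, is the subcomplex of $Y$
induced on $\sigma\cup\{u,v\}$. One of $\sigma\cup\{u\}$ and $\sigma\cup\{v\}$ lies in
$X$, say the first. If $\tau\subseteq\sigma$ and $\tau\cup\{v\}\in X$, then
$\tau\in L$. Hence the preimage is a cone with apex $u$.
\end{proof}

For $q=\infty$ the next result is \cite[Theorem~3.2 and Corollary~3.5]{bww}.

\begin{prop}\label{int}
A join of sequentially trivial complexes is sequentially trivial. A poset $P$ is
\Sq{} if and only if all open intervals of $\hat P$ are sequentially trivial, and
these intervals are then \Sq{} themselves.
\end{prop}

\begin{proof}
Let $\De$ and $\Ga$ be sequentially trivial. Then $(\De*\Ga)\lay m$ is the union of the
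$(m-1)$-trivial complexes $X_a=\De\lay a*\Ga\lay{m-1-a}$, where $a$ runs over the
interval of integers for which both factors are defined. The complex $X_{a+1}$ meets
the union of its predecessors in $\De\lay{a+1}*\Ga\lay{m-1-a}$, which is $m$-trivial.
So the first assertion follows from Lemma~\ref{std}(b). The rest follows because
every link in $\De(P)$ is a join of open intervals of $\hat P$, and every open
interval is a link.
\end{proof}

We also need the pure rank-selection theorem, for which see
\cite[Theorem~11.13]{bj} and \cite{hl}. The usual proof covers all our cases.

\begin{lem}\label{pure}
If $R$ is a pure \Sq{} poset, then so is every $R_S$.
\end{lem}

\begin{proof}
It suffices to delete one rank. An open interval of the new poset is either an open
interval $I$ of $\hat R$, or such an interval with one of its ranks deleted. In the
second case let $d=\ell(I)$. The deleted vertices are pairwise nonadjacent, and their
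links in $\De(I)$ are $(d-2)$-trivial, as is $I$. By Lemma~\ref{std}(c) the remaining
poset, which is pure of length $d-1$, is $(d-2)$-trivial. Now use
Proposition~\ref{int}.
\end{proof}

\section{Duval's characterization for arbitrary posets}\label{duval}

For $x\le y\le z$ in $\hat P$ we have
\begin{equation}\label{super}
\ell(x,z)\ge\ell(x,y)+\ell(y,z),
\end{equation}
so (\ref{order}) defines a partial order on all of $\hat P\times\Z$. For the sake of
induction we work with a wider class of subposets than the posets $\tilde P$.

\begin{ddef}
An {\em unfolding} of $P$ is a subposet $U\subseteq P\times\Z$ such that
\begin{enumerate}
\item[(i)] $0\le i\le r(x)$ for all $(x,i)\in U$,
\item[(ii)] $(x,0)\in U$ for every minimal element $x$ of $P$,
\item[(iii)] if $(x,i)\in U$ and $y$ covers $x$ in $P$, then $(y,i+1)\in U$.
\end{enumerate}
\end{ddef}

The smallest unfolding is $\tilde P$. If $P$ is semipure, then $\tilde P$ consists of
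the pairs $(x,r(x))$ and $\ell(x,y)=r(y)-r(x)$, so $\tilde P\cong P$. We shall often
use (ii) and (iii) in the following form.
\begin{itemize}
\item[$(*)$] If $(x,i)\in U\cup\{(\hat0,-1)\}$ and there is a saturated chain of length
$h\ge1$ from $x$ to $y\in P$, then $(y,i+h)$ belongs to $U$ and lies above $(x,i)$.
\end{itemize}

As an example, take the shellable poset with maximal chains $a<b<c$, $d<c$ and $d<e$.
Its elements of rank $1$ generate two disjoint edges, so \cite[Theorem~5.1]{bww} does
not carry over literally. On the other hand, $\tilde P^{[1]}$ is the path
$$(b,1)>(a,0)<(c,1)>(d,0)<(e,1).$$

\begin{lem}\label{struct}
Let $U$ be an unfolding of $P$.
\begin{enumerate}
\item[(a)] $U$ is semipure, $(x,i)$ has rank $i$ in $U$, and $\ell(U)=\ell(P)$.
\item[(b)] For $0\le j\le\ell(P)$ the ideal $U^{[j]}$ is pure of length $j$, and
$$U^{[j]}=\{(x,i)\in U\mid 0\le j-i\le r^*(x)\}.$$
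This is the set of elements of $U$ between $(\hat0,-1)$ and $(\hat1,j+1)$.
\item[(c)] Let $(a,i)\in U\cup\{(\hat0,-1)\}$, let $a<b$ in $\hat P$, and let $I$ be the
open interval between $a$ and $b$. There is an unfolding $V$ of $I$ such that, for all
$0\le k\le\ell(I)$, the elements of $U$ strictly between $(a,i)$ and $(b,i+k+2)$ form a
poset isomorphic to $V^{[k]}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(y,k)\in U$. If $k\ge1$, and $x$ is the first element of a longest chain of $P$
ending at $y$, then $(x,0)<(y,k)$. If $(x,i)<(y,k)$ in $U$ with $k-i\ge2$, and $z$ follows
$x$ in a longest chain from $x$ to $y$, then $(x,i)<(z,i+1)<(y,k)$ in $U$. So the second
coordinate is $0$ on minimal elements and increases by $1$ along covers. Finally,
$(y,r(y))\in U$ for all $y\in P$ by $(*)$.

(b) Purity follows from (a). If $(x,i)\le(y,j)$, then $0\le j-i\le\ell(x,y)\le r^*(x)$.
Conversely, if $0<j-i\le r^*(x)$, apply $(*)$ to a saturated chain of length $j-i$ starting
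at $x$.

(c) Rank and corank in $I$ are $\ell(a,x)-1$ and $\ell(x,b)-1$. Put
$$V=\{(x,h)\mid x\in I,\ 0\le h\le\ell(a,x)-1,\ (x,h+i+1)\in U\}.$$
This is an unfolding of $I$ by $(*)$. An element $(x,h+i+1)$ of $U$ lies strictly between
$(a,i)$ and $(b,i+k+2)$ if and only if $(x,h)\in V$ and $0\le k-h\le\ell(x,b)-1$. By (b)
this says that $(x,h)\in V^{[k]}$. Shifting the second coordinate respects (\ref{order}).
\end{proof}

We regard $(\hat0,-1)$ and $(\hat1,j+1)$ as the extreme elements of $\widehat{U^{[j]}}$.
The following comparison is the heart of the paper.

\begin{prop}\label{comp}
Suppose that for every $y\in P$
\begin{enumerate}
\item[(i)] $P_{>y}$ is sequentially trivial, and
\item[(ii)] $V^{[k]}$ is \Sq{} for every unfolding $V$ of $P_{<y}$ and all $0\le k<r(y)$.
\end{enumerate}
Let $U$ be an unfolding of $P$ and $0\le j\le\ell(P)$. Then $\De(P)\lay j$ is
$(j-1)$-trivial if and only if $U^{[j]}$ is.
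\end{prop}

\begin{proof}
{\bf Step 1:} {\em Intermediate complexes.}

For a nonempty chain $F=\{y_1<\dots<y_s\}$ of $P$, let
$$w(F)=\ell(y_1,y_2)+\dots+\ell(y_{s-1},y_s)+r^*(y_s).$$
This is the greatest length of a chain of $P$ that starts at $y_1$ and contains $F$. For a
chain $C$ of $U^{[j]}$, possibly empty, let $(x,i)$ be the top element of
$C\cup\{(\hat0,-1)\}$. If $x<y\in P$, we write $C\prec y$ and put
$$e(C,y)=i+\ell(x,y).$$
If moreover $C'\subseteq C$ and $y\le y'$, then $C'\prec y'$, and (\ref{order}) and
(\ref{super}) give
\begin{equation}\label{mono}
e(C',y')\ge e(C,y)+\ell(y,y').
\end{equation}
Note that $e(C,y)\ge0$ and $e(\emptyset,y)=r(y)$.

For a lower ideal $J$ of $P$, let $X(J)$ consist of the disjoint unions $C\cup F$, where $C$
is a chain of $U^{[j]}$ with first coordinates in $J$, and $F$ is a chain of $P\setminus J$
which is either empty or satisfies
$$C\prec\min F\quad\text{and}\quad e(C,\min F)+w(F)\ge j.$$
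If $\emptyset\ne F'\subseteq F$, then $\ell(\min F,\min F')+w(F')\ge w(F)$. Together with
(\ref{mono}) this shows that $X(J)$ is a simplicial complex. We have
$$X(\emptyset)=\De(P)\lay j,\qquad X(P)=\De(U^{[j]}).$$
So it suffices to take a minimal element $y$ of $P\setminus J$, put $J'=J\cup\{y\}$, and
show that $X(J)$ is $(j-1)$-trivial if and only if $X(J')$ is.

From now on $C$ denotes a chain of $U^{[j]}$ with $C\prec y$, and $G$ a chain of $P_{>y}$.
Either may be empty. Write $e(C)=e(C,y)$ and $w(yG)=w(\{y\}\cup G)$. Since $y$ is minimal
in $P\setminus J$, the faces of $X(J)$ that contain $y$ are the sets
\begin{equation}\label{one}
C\cup\{y\}\cup G\quad\text{with}\quad e(C)+w(yG)\ge j.
\end{equation}
Since $y$ is maximal in $J'$, the faces of $X(J')$ that contain a given $(y,h)\in U^{[j]}$
are the sets
\begin{equation}\label{two}
C\cup\{(y,h)\}\cup G\quad\text{with}\quad
\begin{cases}\text{all ranks in $C$ less than $h$,}\\
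e(C)\ge h,\quad h+w(yG)\ge j.\end{cases}
\end{equation}
(For $G=\emptyset$ the last inequality holds by Lemma~\ref{struct}(b).) The remaining
faces of $X(J)$ and of $X(J')$ are the same, and form a complex $D$.

For $0\le k\le j+1$, let $X_k$ consist of $D$, the faces (\ref{one}) with $e(C)\ge k$, and
the faces (\ref{two}) with $h<k$. By (\ref{mono}) this is a complex. We have $X_0=X(J)$,
and $X(J')$ consists of the faces of $X_{j+1}$ that avoid $y$.

For $0\le k<r(y)$ put
$$W_k=\{u\in U\mid u<(y,k+1)\}.$$
By Lemma~\ref{struct} and hypothesis (ii), $W_k$ is pure of length $k$ and \Sq.

\smallskip
{\bf Step 2:} {\em For $0\le k\le j$, the complex $X_k$ is $(j-1)$-trivial if and only if
$X_{k+1}$ is.}

We claim that $X_k$ arises from $X_{k+1}$ by replacing $(y,k)$ with $y$ wherever it occurs.
The replacement turns a face (\ref{two}) with $h=k$ into a face (\ref{one}) with
$e(C)\ge k$. Conversely, a face of $X_k$ that is not in $X_{k+1}$ has the form (\ref{one})
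with $e(C)=k$. Then all ranks in $C$ are less than $k$, and $(y,k)\in U$ by $(*)$. Also
$0\le j-k\le w(yG)\le r^*(y)$, so $(y,k)\in U^{[j]}$ and $C\cup\{(y,k)\}\cup G$ is a face
(\ref{two}). This proves the claim.

If $y$ and $(y,k)$ are not both vertices of $X_{k+1}$, it follows that $X_k\cong X_{k+1}$.
Suppose they both are, so that $k<r(y)$ and $(y,k)\in U^{[j]}$. They are nonadjacent, and by
(\ref{one}) and (\ref{two}) the intersection $L$ of their links consists of the sets
$C\cup G$ such that
$$\text{all ranks in $C$ are less than $k$},\qquad e(C)\ge k+1,\qquad w(yG)\ge j-k.$$
Let $A$ be $W_k$ with its top rank $k$ deleted. The elements of $A$ lie below $(y,k)$, hence in
$U^{[j]}$, and the first two conditions say precisely that $C$ is a chain of $A$. The number
$w(yG)-1$ is the greatest length of a chain of $P_{>y}$ containing $G$. Therefore
$$L=\De(A)*\De(P_{>y})\lay{j-k-1},$$
where $-1\le j-k-1\le r^*(y)-1=\ell(P_{>y})$. The first factor is $(k-2)$-trivial by
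Lemma~\ref{pure}, and the second is $(j-k-2)$-trivial by hypothesis (i). So $L$ is
$(j-2)$-trivial, and Lemma~\ref{ident} applies.

\smallskip
{\bf Step 3:} {\em The complex $X_{j+1}$ is $(j-1)$-trivial if and only if $X(J')$ is.}

The two complexes are equal unless $y$ is a vertex of $X_{j+1}$. In that case $j<r(y)$, and
the link of $y$ consists of the sets $C\cup G$ with $e(C)\ge j+1$ and $G$ arbitrary. Since
$W_j\subseteq U^{[j]}$ by Lemma~\ref{struct}(b), this link is $\De(W_j)*\De(P_{>y})$. It is
$(j-1)$-trivial because $W_j$ is. Lemma~\ref{std}(c) completes the proof.
\end{proof}

\begin{thm}\label{main}
Let $P$ be any finite poset and $U$ any unfolding of $P$, for instance $U=\tilde P$. The
following are equivalent.
\begin{enumerate}
\item $P$ is \Sq.
\item $U^{[j]}$ is \Sq{} for all $0\le j\le\ell(P)$.
\item $U^{[j]}$ is \Sq{} whenever $P$ has a maximal chain of length $j$.
\item $U$ is \Sq.
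\end{enumerate}
In particular, $P$ is SCM (resp.\ SHCM) if and only if all the pure posets
$\tilde P^{[j]}$ are CM (resp.\ HCM).
\end{thm}

\begin{proof}
There is nothing to prove for $P=\emptyset$. Call an open interval of $\hat P$ {\em proper}
if at least one of its endpoints lies in $P$. Proper intervals have fewer elements than $P$.
We use Proposition~\ref{int} throughout.

$(1)\Rightarrow(2)$. We argue by induction on $|P|$. Every proper interval $I$ is \Sq, so by
induction $V^{[k]}$ is \Sq{} for every unfolding $V$ of $I$ and all $k$. Thus
Proposition~\ref{comp} applies and shows that $U^{[j]}$ is $(j-1)$-trivial. By
Lemma~\ref{struct}(c), every nonempty proper interval of $\widehat{U^{[j]}}$ is isomorphic
to one of these posets $V^{[k]}$. Hence $U^{[j]}$ is \Sq.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Again we use induction on $|P|$. Let $I$ be a nonempty proper interval,
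with endpoints $a<b$. Put $i=r(a)$, and let $V$ be the unfolding of $I$ given by
Lemma~\ref{struct}(c). Suppose $I$ has a maximal chain of length $k$. Extend it by longest
chains from $\hat0$ to $a$ and from $b$ to $\hat1$. This gives a maximal chain
$$\hat0=z_{-1}<z_0<\dots<z_j<z_{j+1}=\hat1$$
with $z_i=a$ and $z_{i+k+2}=b$. By $(*)$ the pairs $(z_h,h)$ form a chain of
$\widehat{U^{[j]}}$. So $V^{[k]}$ is isomorphic to an open interval of $\widehat{U^{[j]}}$,
and is \Sq{} by (3). By induction, $I$ is \Sq.

In view of $(1)\Rightarrow(2)$, applied to the proper intervals, the hypotheses of
Proposition~\ref{comp} now hold. Hence $\De(P)\lay j$ is $(j-1)$-trivial whenever $j$ is
the length of a maximal chain. Every $\De(P)\lay m$ equals one of these complexes with
$j\ge m$. So $P$ is sequentially trivial, and therefore \Sq.

$(2)\Leftrightarrow(4)$. Apply $(1)\Leftrightarrow(2)$ to the semipure poset $U$ and its
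unfolding $\tilde U\cong U$.
\end{proof}

For semipure $P$, $U=\tilde P$ and $q=\infty$, the equivalence of (1) and (2) is
\cite[Theorem~5.1]{bww}.

\section{Rank selection and truncation}\label{rank}

Theorem~\ref{main} extends the rank-selection theorem \cite[Corollary~4.4]{bww} from
semipure posets to all posets.

\begin{cor}
If $P$ is \Sq{} and $U$ is an unfolding of $P$, then $U_S$ is \Sq{} for every
$S\subseteq\{0,\dots,\ell(P)\}$.
\end{cor}

\begin{proof}
The poset $U_S$ is semipure, and its rank levels generate the ideals $(U^{[j]})_S$, $j\in S$.
These are \Sq{} by Theorem~\ref{main} and Lemma~\ref{pure}. Now apply Theorem~\ref{main} to
$U_S$.
\end{proof}

For the rest of the paper $q=\infty$. We turn to subposets of $P$ itself. For
$S,T\subseteq\N$ and $s,t\in\N$ put
\begin{align*}
P_S^T&=\{x\in P\mid r(x)\in S,\ r^*(x)\in T\},\\
P_{s,t}&=\{x\in P\mid r(x)\ge s,\ r^*(x)\ge t\}.
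\end{align*}
The posets $P_{s,t}$ are the {\em truncations} of $P$. The minimal elements of $P_{s,t}$ are
those with $r(x)=s$, and the maximal ones are those with $r^*(x)=t$. By
\cite[Theorem~4.7]{bww}, applied to $\hat P$, every truncation of a S(H)CM poset is S(H)CM.

An example in \cite[Section~5]{bww} shows that a semipure poset need not be SCM when all
$P_S$ are sequentially acyclic. We shall see that the remedy is to cut from above by corank
instead of rank. The argument follows the pattern of Walker's proof of the pure case, as
recorded in \cite[Appendix~I]{bww}.

\begin{lem}\label{peel}
If $Q$ and $Q_{0,1}$ are sequentially acyclic, then so is $Q_{<b}$ for every maximal element
$b$ of $Q$.
\end{lem}

\begin{proof}
Let $0\le m\le\ell(Q_{<b})$, and put $X=\De(Q)\lay{m+1}$ and $Y=\De(Q_{0,1})\lay m$. Each
maximal chain of $Q$ contains exactly one maximal element. So $Y$ consists of the faces of
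$X$ that contain no maximal element, and $X$ is obtained from $Y$ by attaching a cone over
$\De(Q_{<c})\lay m$ for each maximal $c$ with $r(c)>m$. Therefore
$$H_{i+1}(X,Y)\cong\bigoplus_c\tilde H_i(\De(Q_{<c})\lay m).$$
For $i<m$ the left side vanishes, because $\tilde H_{i+1}(X)=\tilde H_i(Y)=0$.
\end{proof}

\begin{thm}\label{trunc}
Let $P$ be any finite poset and $U$ an unfolding of $P$. The following are equivalent.
\begin{enumerate}
\item $P$ is SCM.
\item Every truncation $P_{s,t}$ is sequentially acyclic.
\item $(U^{[j]})_S$ is $(|S|-2)$-acyclic for all $0\le j\le\ell(P)$ and all
$S\subseteq\{0,\dots,j\}$.
\item Condition {\rm(3)} holds whenever $S$ consists of consecutive integers.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$ was recalled above.

$(2)\Rightarrow(1)$. Let $\hat0<b\le\hat1$ and $R=\{x\in P\mid x<b\}$. We claim that every
$R_{s,0}$ is sequentially acyclic. This is the hypothesis if $b=\hat1$, and $R_{s,0}$ is empty
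if $r(b)<s$. Otherwise put $t=r^*(b)$ and $Q=P_{s,t}$. Then $b$ is maximal in $Q$,
$Q_{0,1}=P_{s,t+1}$ and $Q_{<b}=R_{s,0}$, so the claim follows from Lemma~\ref{peel}.

In particular $R$ is sequentially acyclic. Now let $a\in R$, $s=r(a)$ and $Q=R_{s,0}$. Then $a$
is minimal in $Q$, $Q_{1,0}=R_{s+1,0}$, and $Q_{>a}$ is the open interval between $a$ and $b$.
This interval is sequentially acyclic by the dual of Lemma~\ref{peel}. By
Proposition~\ref{int}, $P$ is SCM.

$(1)\Rightarrow(3)$ follows from Theorem~\ref{main} and Lemma~\ref{pure}, and
$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. The truncations of the pure poset $U^{[j]}$ are its selections of
consecutive ranks. So $U^{[j]}$ is CM by $(2)\Rightarrow(1)$, and Theorem~\ref{main} applies.
\end{proof}

No truncation of positive length can be left out of condition (2). Indeed, let $d\ge1$ and let
$Q$ be the poset of nonempty faces of a triangulation of $S^{d-1}\times[0,1]$. It is
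$(d-2)$-acyclic but not $(d-1)$-acyclic, and its proper intervals are CM. The proof of
Lemma~\ref{pure} shows that deleting any rank makes it CM. Form $P$ by placing a chain of $s$
elements below $Q$ and a chain of $t$ elements above it. Every nonempty truncation of $P$ is a
cone or a truncation of $Q$, so $P_{s,t}=Q$ is the only one that is not sequentially acyclic.

It is known that some rank selections destroy S(H)CMness; see \cite[Section~4]{bww}. Our last
aim is to show that all of them do, apart from truncations and trivial cases. Suppose $a<z<b$
in $\hat P$. To {\em insert $v$ between $a$ and $b$} is to add a new element $v$, with $x<v$
precisely when $x\le a$, and $v<y$ precisely when $b\le y$. Since $z$ can replace $v$ in any
chain, the old elements keep their ranks and coranks, while $r(v)=r(a)+1$ and
$r^*(v)=r^*(b)+1$.

\begin{lem}\label{insert}
Insertion preserves SHCMness.
\end{lem}

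\begin{proof}
We use Proposition~\ref{int}. An open interval with endpoint $v$ is empty or a cone, hence
sequentially connected. Every other new interval has the form $I\cup\{v\}$, where $I$ is an old
interval containing $z$. The link $L$ of $v$ in it is $\{\emptyset\}$ or a cone. Since $z$ can
replace $v$, for $m\ge0$ the complex $\De(I\cup\{v\})\lay m$ is $\De(I)\lay m$, possibly with a
cone attached along the $(m-2)$-connected complex $L\lay{m-1}$. Now use Lemma~\ref{std}(b).
\end{proof}

\begin{thm}\label{only}
Let $S,T\subseteq\N$. The operation $P\mapsto P_S^T$ preserves S(H)CMness of finite posets if
and only if $|S|\le1$, or $|T|\le1$, or each of $S$ and $T$ has the form $\{n,n+1,n+2,\dots\}$.
\end{thm}

\begin{proof}
In the listed cases $P_S^T$ is an antichain or a truncation. In every other case we find a SHCM
poset $P$ for which $P_S^T$ is not SCM over any $\kk$. By duality $S$ and $T$ may be
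interchanged. We may also {\em shift} them, that is, replace them by $\{i\in\N\mid i+s\in S\}$
and $\{i\in\N\mid i+t\in T\}$. For if we put chains of $s$ and $t$ elements below and above an
example for the shifted sets, its selected subposet becomes a link in the new selected subposet.

Call $n\in S$ an {\em end} of $S$ if $n\ne\min S$ and $n+1\notin S$.

\smallskip
{\bf Case 1.} One of the sets has an end.

Say $S$ has an end, at distance $g$ from the preceding element of $S$. We may assume that $T$ has
two elements at some distance $h\le g$. For otherwise the second element of $T$ is an end, at
distance more than $g$ from the first, and we interchange $S$ and $T$. After shifting,
$$S\cap\{0,\dots,g+1\}=\{0,g\},\qquad\{0,h\}\subseteq T,\qquad1\le h\le g.$$
Start with a chain $z_0<\dots<z_{g+1}$, and write $z_{-1}=\hat0$, $y_g=z_{g+1}$ and
$y_{g+1}=\hat1$. Make the following insertions.
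\begin{itemize}
\item For $i=g-1,\dots,0$, insert $y_i$ between $z_{i-1}$ and $y_{i+1}$.
\item Put $x_0=y_0$, and for $i=1,\dots,g$ insert $x_i$ between $x_{i-1}$ and $y_{i+1}$.
\item Insert $u$ between $\hat0$ and $x_{g-h+1}$.
\end{itemize}
The required intermediate elements are $z_i$, $y_i$ and $x_{g-h}$, respectively. Repeat all the
insertions on the same chain $z_0<\dots<z_{g+1}$ with a second, primed, set of new elements. The
resulting poset $P$ has length $g+1$, and is SHCM by Lemma~\ref{insert}.

We have $r(x_i)=i$, $r^*(x_i)=g-i$, $r(u)=0$ and $r^*(u)=h$. So $P_S^T$ contains the edges
$u<x_g$ and $u'<x_g'$. All its elements have rank $0$ or $g$, and no member of $\{u,x_0,x_g\}$ is
comparable to an element of these ranks outside that set. Thus the two edges lie in different
components, and $P_S^T$ is not sequentially acyclic.

\smallskip
{\bf Case 2.} Neither set has an end.

Then each set contains all integers from its second element on, and one of them, say $S$, has a gap
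after its first element. After shifting, $S=\{0,g,g+1,\dots\}$ with $g\ge2$, and $T=\N$. Let $Z$ be
a chain of $g$ elements, and let $P$ be generated by the relations
\begin{gather*}
Z<b_1,b_2,b_3,\qquad a<b_0,b_1,b_2,\qquad a'<b_0,b_3,\\
b_0,b_1,b_3<c_1,\qquad b_0,b_2,b_3<c_2.
\end{gather*}
List its maximal chains in the order
\begin{gather*}
Zb_1c_1,\ Zb_3c_1,\ Zb_3c_2,\ Zb_2c_2,\ ab_1c_1,\ ab_0c_1,\\
a'b_0c_1,\ a'b_3c_1,\ a'b_3c_2,\ a'b_0c_2,\ ab_0c_2,\ ab_2c_2.
\end{gather*}
Each has a unique minimal face not contained in an earlier one, namely
$$\emptyset,\ b_3,\ c_2,\ b_2,\ a,\ b_0,\ a',\ a'b_3,\ a'c_2,\ b_0c_2,\ ac_2,\ ab_2.$$
So $P$ is shellable in the sense of \cite{bw}, and therefore SHCM (see \cite[Section~1]{bww}). But
$b_0$ has rank $1$, while the other $b_i$ have rank $g$. Hence the part of $P_S^T$ above $a$ consists
of the two disjoint edges $b_1<c_1$ and $b_2<c_2$.
\end{proof}

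\section*{Appendix: The homotopy version of Walker's criterion}

A complex of dimension $d$ is {\em spherical} if it is $(d-1)$-connected. The homotopy part of
\cite[Theorem~5.2]{bww} asserts that a pure poset is HCM if all its selections of consecutive ranks
are spherical. A form of this criterion for balanced complexes is used in \cite{br}. The proof in
\cite[Appendix~I]{bww} infers the connectivity of a complex from that of its suspension. This is valid
for homology, but it loses the fundamental group. The assertion is in fact false, and no condition on
the homotopy types of the rank-selected subposets can replace it.

\begin{thmA}
There are face posets $P$ and $P'$ of pure $3$-dimensional simplicial complexes such that $P_S$ and
$P'_S$ are spherical and homotopy equivalent for every $S\subseteq\{0,1,2,3\}$, and such that $P'$ is
HCM while $P$ is not.
\end{thmA}

\begin{proof}
Let $\Ga$ be a $2$-dimensional complex that is CM over $\Z$, with at least four vertices. Let $K$ be
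the $3$-skeleton of the simplex on these vertices, let $v$ be a new vertex, and put
$\De=K\cup(v*\Ga)$. Let $P(\Ga)$ be the poset of nonempty faces of $\De$.

The link of $v$ in $\De$ is $\Ga$, and we claim that all other links are spherical. The complex $\De$
itself is $2$-acyclic by Lemma~\ref{std}(b), and simply connected by van Kampen's theorem. For
$\emptyset\ne F\in\Ga$, the complex $\lk_\De(F\cup\{v\})=\lk_\Ga F$ is CM of dimension at most $1$,
hence spherical. Then $\lk_\De F=\lk_KF\cup(v*\lk_\Ga F)$ is spherical by Lemma~\ref{std}(b). The
remaining links are links in $K$.

It follows that all open intervals of $\widehat{P(\Ga)}$ are spherical, except possibly the one between
$\{v\}$ and $\hat1$, whose order complex is homeomorphic to $\Ga$. So $P(\Ga)$ is CM over $\Z$, and it is
HCM if and only if $\Ga$ is simply connected.

Every $P(\Ga)_S$ is CM over $\Z$ by Lemma~\ref{pure}. To see that it is spherical, it remains to check
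simple connectivity when $|S|=3$, that is, when one rank is deleted. If $\{v\}$ has this rank, delete it
first. The poset $P(\Ga)\setminus\{\{v\}\}$ is simply connected, since the map $F\mapsto F\setminus\{v\}$
deforms it to the face poset of $K$. Every other deleted element has as its link a $2$-dimensional join of
spherical intervals, which is simply connected. So Lemma~\ref{std}(c) applies.

Now let $\Ga$ be the $2$-skeleton of a triangulation of the Poincar\'e homology sphere. By
\cite[Theorem~6]{st77}, every CM complex has the $f$-vector of a pure shellable complex. Let $\Ga'$ be such
a complex for $\Ga$, and put $P=P(\Ga)$ and $P'=P(\Ga')$. Then $P'$ is HCM and $P$ is not. The $f$-vector of
a simplicial complex determines the number of chains of faces with prescribed dimensions. Hence the
spherical posets $P_S$ and $P'_S$ have the same dimension and the same Euler characteristic, and so they
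are homotopy equivalent.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG} K. Baclawski and A. M. Garsia, {\em Combinatorial decompositions of a class of rings},
Adv. Math. {\bf 39} (1981), 155--184.

\bibitem{bj} A. Bj\"orner, {\em Topological methods}, in: Handbook of Combinatorics, North-Holland, 1995,
1819--1872.

\bibitem{bw} A. Bj\"orner and M. L. Wachs, {\em Shellable nonpure complexes and posets. I}, Trans. Amer.
Math. Soc. {\bf 348} (1996), 1299--1327.

\bibitem{bww} A. Bj\"orner, M. Wachs and V. Welker, {\em On sequentially Cohen-Macaulay complexes and
posets}, Israel J. Math. {\bf 169} (2009), 295--316. Results are numbered as in arXiv:math/0702788.

\bibitem{bwe} A. Bj\"orner and V. Welker, {\em Segre and Rees products of posets, with ring-theoretic
applications}, J. Pure Appl. Algebra {\bf 198} (2005), 43--55.

\bibitem{br} B. Br\"uck, {\em Higher generating subgroups and Cohen-Macaulay complexes}, arXiv:1901.04204.

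\bibitem{D} A. M. Duval, {\em Algebraic shifting and sequentially Cohen-Macaulay simplicial complexes},
Electron. J. Combin. {\bf 3} (1996), R21.

\bibitem{go} A. Goodarzi, {\em Sequentially $(S_r)$ is a topological property}, arXiv:2001.11397.

\bibitem{htyz} H. Haghighi, N. Terai, S. Yassemi and R. Zaare-Nahandi, {\em Sequentially $S_r$ simplicial
complexes and sequentially $S_2$ graphs}, Proc. Amer. Math. Soc. {\bf 139} (2011), 1993--2005.

\bibitem{ha} A. Hatcher, {\em Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{hl} B. Holmes and J. Lyle, {\em Rank selection and depth conditions for balanced simplicial
complexes}, arXiv:1802.03129.

\bibitem{q} D. Quillen, {\em Homotopy properties of the poset of nontrivial $p$-subgroups of a group},
Adv. Math. {\bf 28} (1978), 101--128.

\bibitem{rs} V. Reiner and D. I. Stamate, {\em Koszul incidence algebras, affine semigroups, and
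Stanley-Reisner ideals}, Adv. Math. {\bf 224} (2010), 2312--2345.

\bibitem{st77} R. P. Stanley, {\em Cohen-Macaulay complexes}, in: Higher Combinatorics, Reidel, 1977, 51--62.

\bibitem{st} R. P. Stanley, {\em Combinatorics and Commutative Algebra}, 2nd ed., Birkh\"auser, 1996.

\bibitem{w1} M. L. Wachs, {\em Whitney homology of semipure shellable posets}, J. Algebraic Combin. {\bf 9}
(1999), 173--207.

\end{thebibliography}

\end{document}
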